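# Infima of the energy in homotopy classes of maps from symmetric spaces and Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoisington proved that the infimum of the energy in a homotopy class of maps from Fubini–Study $\mathbb{CP}^N$ is proportional to the infimal area of the induced class of 2-spheres. We prove an exact formula of this kind, at the critical exponent, for all compact Hermitian symmetric spaces, all quaternionic Grassmannians, the groups $Sp(m)$ and the Cayley plane. We also characterize the Kähler metrics for which the formula holds, on a class of projective manifolds containing all flag manifolds. Finally, we show that no such formula exists on $\mathbb{RP}^n$, $n\ge3$, where the two known bounds are both sharp.

## 1. Introduction

Throughout, $(X,h)$ is a closed connected Riemannian manifold, and the target $(M,g)$ is an arbitrary connected Riemannian manifold. For a map $F:X\to M$ and a free homotopy class $\Phi$, put
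$$E_p(F)=\frac12\int_X|dF|^p,\qquad \mathcal E_p(\Phi)=\inf_{F\in\Phi}E_p(F).$$
Smooth and Lipschitz maps give the same infimum. For a class $\alpha$ of maps from the round $S^d$ to $X$, we write $\Phi\circ\alpha$ for the induced class. For classes of maps of $S^2$ or $\mathbb{RP}^2$, $\mathcal E_2$ equals the infimal area [H1, Lemma 4.1]. Fubini–Study metrics give lines area $\pi$, Haar measures have mass one, and $\sigma(n)$ is the volume of the unit $n$-sphere.

### Previous results

Hoisington [H1, Theorem 1.1] proved that on Fubini–Study $\mathbb{CP}^N$,
$$\mathcal E_2(\Phi)=\frac{\pi^{N-1}}{(N-1)!}A^\star, \tag{1}$$
where $A^\star$ is the infimal area in $\Phi|_{\mathbb{CP}^1}$. The lower bound is due to Croke [Cr]. For other Kähler domains, Lichnerowicz's theorem [Li] gives the infimum in classes that contain a holomorphic map to a Kähler target.

If $X$ is $(d-1)$-connected, then $\mathcal E_p$ vanishes for $p<d$ by White [Wh]. The first nontrivial exponent is therefore $4$ for $\mathbb{HP}^N$ and $8$ for $\mathbb{OP}^2$. At these exponents the identity maps of $\mathbb{HP}^N$, $N\ge2$, and $\mathbb{OP}^2$ are unstable (Wei [We]). Hoisington [H3, Theorem 1.5] proved a lower bound on $\mathbb{HP}^N$ and asked for optimal bounds on both spaces.

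For $\mathbb{RP}^n$ of curvature 1, with $B^\star$ the infimal area in $\Phi|_{\mathbb{RP}^2}$, Hoisington [H2, Theorem 1.1] proved
$$\frac{n\sigma(n)}{8\pi}B^\star\le\mathcal E_2(\Phi)\le\frac{\sigma(n-2)}2B^\star. \tag{2}$$
The identity attains the lower bound.

### New results

Each space in the following table carries its symmetric metric, at any scale. It is $(d-1)$-connected, and the round sphere $\Sigma$ generates $\pi_d\cong\mathbb Z$.

| $X$ | $d$ | $\Sigma$ | $1/\kappa$ |
|---|---|---|---|
| irreducible Hermitian symmetric of compact type, $\dim_{\mathbb C}=N$ | 2 | a line | $N$ |
| $Sp(m)$, $m\ge2$ | 3 | $Sp(1)$ | $m(m+1)(2m+1)/6$ |
| $Gr_p(\mathbb H^{p+q})$ | 4 | $\mathbb{HP}^1$ | $pq(2p+1)(2q+1)/9$ |
| $\mathbb{OP}^2$ | 8 | $\mathbb{OP}^1$ | $66/7$ |
| $S^d$, $d\ge2$ | $d$ | $S^d$ | 1 |

**Theorem A.** *Let $X=X_1\times\dots\times X_r\times X'$ be a Riemannian product, where the $X_i$ are spaces in the table with the same $d$, and $X'$ is closed and $d$-connected (possibly a point). For every target and every homotopy class,*
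$$\mathcal E_d(\Phi)=\sum_{i=1}^r\frac{\operatorname{vol}X}{\kappa_i\operatorname{vol}\Sigma_i}\,\mathcal E_d(\Phi|_{\Sigma_i}).$$

This covers all simply connected symmetric R-spaces. The case $X=\mathbb{CP}^N$ is (1). On $\mathbb{HP}^N$ and $\mathbb{OP}^2$, with maximal curvature 4, the formula reads
$$\mathcal E_4(\Phi)=\frac{\pi^{2N-2}}{(2N-1)!}\mathcal E_4(\Phi|_{\mathbb{HP}^1}),\qquad \mathcal E_8(\Phi)=\frac{\pi^4}{840}\mathcal E_8(\Phi|_{\mathbb{OP}^1}).$$
This answers Hoisington's question at the critical exponents.

For example, projective lines in these two spaces minimize volume in their homology classes [Be], and $E_d(f)\ge\frac12d^{d/2}\operatorname{vol}f$ for maps of $S^d$, with equality for isometric immersions. Hence the infimum in the class of the identity is $\frac{2N+1}{3N}E_4(\mathrm{id})$ on $\mathbb{HP}^N$ and $\frac{33}{56}E_8(\mathrm{id})$ on $\mathbb{OP}^2$.

The next theorem assumes no symmetry. Let $X\subset\mathbb{CP}^{m_1}\times\dots\times\mathbb{CP}^{m_r}$ be a simply connected closed complex submanifold of complex dimension $N\ge2$ whose inclusion is an isomorphism on $H_2(\,\cdot\,;\mathbb Z)$. Let $c_i$ be the hyperplane classes and $\alpha_i$ the dual basis of $\pi_2(X)$. Let $\mathcal L$ be the compact, possibly empty, space of lines contained in $X$ under the Segre embedding.

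Let $h$ be a Hermitian metric on $X$ with fundamental form $\omega$. Assume that $\Omega=\omega^{N-1}/(N-1)!$ is closed, as it is for every Kähler metric. Put
$$C_i=\int_Xc_i\wedge\Omega,\qquad A_i(\Phi)=\text{the infimal area in }\Phi\circ\alpha_i.$$

**Theorem B.** *One always has $\mathcal E_2(\Phi)\le\sum_iC_iA_i(\Phi)$. The following are equivalent.*

1. *Equality holds for every target and every $\Phi$.*
2. *There are constants $C_i'$ with $\mathcal E_2(\Phi)=\sum_iC_i'A_i(\Phi)$ for every target and every $\Phi$.*
3. *As a current, $\Omega=\int_{\mathcal L}[\ell]\,d\mu(\ell)$ for a finite positive measure $\mu$.*

When these conditions hold, we say that $h$ *satisfies the area formula*.

**Corollary C.**

*(a) On $\mathbb{CP}^N$, $N\ge2$, every Kähler metric sufficiently $C^{2N}$-close to the Fubini–Study metric satisfies the area formula. Some other Kähler metrics do not.*

*(b) A compact simply connected homogeneous Kähler manifold satisfies it if and only if it is a product of Hermitian symmetric spaces, Grassmannians of isotropic subspaces of a complex symplectic vector space, and copies of $F_4/P_4$.*

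*(c) Every $Sp(m)$-invariant Riemannian metric on $\mathbb{CP}^{2m-1}$ satisfies it.*

We use Bourbaki's numbering of simple roots. For the last theorem, recall that a simply connected irreducible compact symmetric space that is not Hermitian has $\pi_2=0$ or $\mathbb Z/2$ [BR].

**Theorem D.**

*(a) Let $X$ be a simply connected irreducible compact symmetric space with $\pi_2(X)\neq0$, generated by $\alpha$. There is a constant $C$ with $\mathcal E_2(\Phi)=C\,\mathcal E_2(\Phi\circ\alpha)$ for all targets and all $\Phi$ if and only if $X$ is Hermitian.*

*(b) On $\mathbb{RP}^n$, $n\ge3$, the ratios $\mathcal E_2(\Phi)/B^\star$ with $B^\star>0$ fill the whole closed interval $\left[\frac{n\sigma(n)}{8\pi},\frac{\sigma(n-2)}2\right]$.*

Our lower bounds develop Croke's averaging method. For the upper bounds, we replace the projective dilations of [H1] by concentration of energy along a cycle of codimension $d$.

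## 2. An upper bound for arbitrary metrics

For a map $\psi:Y\to X$, let $\operatorname{vol}\psi$ be the integral over $Y$ of its Jacobian.

**Proposition 1.** *Let $X$ be a closed $(d-1)$-connected Riemannian $n$-manifold, $2\le d<n$, and suppose $\pi_d(X)$ is free abelian with basis $\alpha_1,\dots,\alpha_r$. Let $\psi_i:Y_i\to X$ be smooth maps of closed oriented $(n-d)$-manifolds, with intersection numbers $\alpha_j\cdot\psi_i=\delta_{ij}$. Then*
$$\mathcal E_d(\Phi)\le\sum_i\operatorname{vol}(\psi_i)\,\mathcal E_d(\Phi\circ\alpha_i).$$

The proof combines the dipole construction of Brezis–Coron–Lieb [BCL] with a variant of White's deformation onto a skeleton [Wh]. The facts we use about triangulations are in [Mu, RS].

*Proof.* Fix $\eta>0$.

**Step 1: simplicial cycles.** Choose a smooth triangulation $\tau:|T|\to X$ with $|T|\subset\mathbb R^L$. It is bi-Lipschitz. Let $R$ be a PL retraction onto $|T|$ from a compact neighborhood.

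Compose $\psi_i$ with a generic member, close to the identity, of a finite-dimensional family of diffeomorphisms that moves every point submersively. This changes its volume arbitrarily little. By Fubini's theorem, almost every point of $Y_i$ now maps into an open $n$-simplex.

Triangulate $Y_i$ smoothly, and take subdivisions with mesh tending to zero and uniformly nondegenerate simplices. The linear interpolants $u_k:Y_i\to\mathbb R^L$ of $\tau^{-1}\psi_i$ are uniformly Lipschitz and converge uniformly. So $\tau Ru_k$ is homotopic to $\psi_i$ for large $k$.

For almost every $y$, the small simplex containing $y$ is eventually mapped into a single open $n$-simplex. There $Ru_k=u_k$, and $d(\tau Ru_k)(y)\to d\psi_i(y)$. By dominated convergence, $\operatorname{vol}(\tau Ru_k)\to\operatorname{vol}\psi_i$.

Fix a large $k$. After subdivision, the resulting PL map $\bigsqcup Y_i\to|T|$ is simplicial. We thus obtain, in a single smooth triangulation of $X$, integral simplicial $(n-d)$-cycles $Z_i=\sum_\sigma m_{i\sigma}\sigma$ with
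$$\alpha_j\cdot Z_i=\delta_{ij},\qquad\sum_\sigma|m_{i\sigma}|\operatorname{vol}\sigma\le\operatorname{vol}\psi_i+\eta. \tag{3}$$

**Step 2: bubbles.** Fix $F\in\Phi$ and the barycenter $x_0$ of an $n$-simplex, and put $y_0=F(x_0)$. For $\beta\in\pi_d(M,y_0)$, let $\|\beta\|$ be the infimum of $E_d$ over Lipschitz representatives $\mathbb R^d\to M$ equal to $y_0$ outside the unit ball. Invariance of $E_d$ under scaling, translation and reflection shows that $\|\cdot\|$ is subadditive and even.

We claim that $\|F_*\alpha_i\|\le\mathcal E_d(\Phi\circ\alpha_i)$. A smooth map of $S^d$ in the free class can be made constant on a ball of radius $s$ at an energy cost $O(s^d)$. By conformal invariance we may then regard it as a map of $\mathbb R^d$ that is constant outside the unit ball.

On $1\le|x|\le S$, replace this constant by $c(\log|x|/\log S)$. Here $c$ is a smooth path from the constant value to $y_0$, chosen so that the based class becomes $F_*\alpha_i$. The added energy is $O((\log S)^{1-d})$, which tends to zero. Rescaling proves the claim.

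For each $(n-d)$-simplex $\sigma$ we can therefore choose a representative $f_\sigma$ of $\beta_\sigma=\sum_im_{i\sigma}F_*\alpha_i$ with
$$E_d(f_\sigma)\le\sum_i|m_{i\sigma}|\bigl(\mathcal E_d(\Phi\circ\alpha_i)+\eta\bigr). \tag{4}$$

**Step 3: a singular map.** Let $K$ be the $(n-d-1)$-skeleton and $\rho=\operatorname{dist}(\cdot,K)$. Use an oriented orthonormal frame to identify the normal spaces of each $\sigma$ with $\mathbb R^d$, and set
$$U_\sigma=\{\exp_z\nu:\ z\in\operatorname{int}\sigma,\ \nu\perp\sigma,\ |\nu|\le\delta\rho(z)\}.$$
Since the triangulation is finite and bi-Lipschitz, there is $c>0$ with $\operatorname{dist}(z,\sigma')\ge c\rho(z)$ whenever $z\in\sigma$ and $\sigma'\ne\sigma$. For small $\delta$, the sets $U_\sigma$ are therefore pairwise disjoint and miss $K\cup\{x_0\}$. Define $v:X\setminus K\to M$ by
$$v(\exp_z\nu)=f_\sigma\!\left(\frac{\nu}{\delta\rho(z)}\right)\ \text{ on }U_\sigma,\qquad v=y_0\ \text{ elsewhere}.$$
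This map is locally Lipschitz, with $|dv|\le C_\delta/\rho$.

In the coordinates $(z,\nu)$, the metric agrees with the product metric up to a factor $1+O(\delta)$. The $\nu$-derivative of $v$ has norm $|df_\sigma|/(\delta\rho(z))$, and the $z$-derivative is at most $\delta$ times as large. Integrating first in $\nu$ gives
$$E_d(v)\le(1+O(\delta))\sum_\sigma\operatorname{vol}(\sigma)E_d(f_\sigma). \tag{5}$$

We claim that $v$ is homotopic to $F|_{X\setminus K}$. The map $v$ factors through a collapse $X\setminus K\to\bigvee_\sigma S^d$. For a based $d$-sphere $s$ in $X\setminus K$, the degree onto the summand indexed by $\sigma$ is $s\cdot\sigma$. Hence
$$v_*[s]=\sum_\sigma(s\cdot\sigma)\beta_\sigma=\sum_i(s\cdot Z_i)F_*\alpha_i=F_*[s].$$
Now $X\setminus K$ deformation retracts onto the $d$-skeleton $K^*$ of the dual cell decomposition. This is a $(d-1)$-connected $d$-complex, so it is homotopy equivalent to a wedge of $d$-spheres. The claim follows.

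**Step 4: removing the singularity.** Each top simplex of the barycentric subdivision is the join of a simplex in $K$ and a $d$-simplex in $K^*$. Write its points as $[a,t,b]=(1-t)a+tb$, with $a\in K$ and $b\in K^*$. For $t\le\frac12$ the metric is uniformly comparable to $|da|^2+dt^2+t^2|db|^2$. In particular,
$$\int_{\{t\le\varepsilon\}}t^{-d}=O(\varepsilon).$$
Also $t\le C\rho$, so $|dv|\le C/t$. From here on, constants may depend on $\delta$ but not on $\varepsilon$.

Homotopy extension from the subpolyhedron $\{t\ge\frac14\}$, followed by smoothing, gives a Lipschitz map $\widetilde F\in\Phi$ equal to $v$ on $\{t\ge\frac12\}$. For $0<\varepsilon\le\frac12$, define
$$F_\varepsilon[a,t,b]=\begin{cases}v[a,t,b],&t\ge\varepsilon,\\ v[a,\varepsilon^2/t,b],&2\varepsilon^2\le t\le\varepsilon,\\ \widetilde F[a,t/(4\varepsilon^2),b],&t\le2\varepsilon^2.\end{cases}$$
The pieces agree on their common boundaries. The maps $F_\varepsilon$ are Lipschitz and depend continuously on $\varepsilon$, and $F_{1/2}=\widetilde F$. Thus $F_\varepsilon\in\Phi$.

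In the last two regions, the substitution $t\mapsto s(t)$ satisfies $t\le s\le\frac12$ and $|s'|=s/t$. The corresponding map of $X$ has derivative at most $Cs/t$. At the image point, $v$ or $\widetilde F$ has derivative at most $C/s$. So $|dF_\varepsilon|\le C/t$ on $\{t\le\varepsilon\}$, and
$$E_d(F_\varepsilon)\le E_d(v)+O(\varepsilon).$$
Let $\varepsilon$, then $\delta$, then $\eta$ tend to zero, and use (3)–(5). ∎

## 3. Proof of Theorem A

We shall prove two facts for each space $X$ in the table, with $C=\operatorname{vol}X/(\kappa\operatorname{vol}\Sigma)$.

- **(L)** $E_d(F)\ge C\,\mathcal E_d(\Phi|_\Sigma)$ for every smooth $F\in\Phi$.
- **(U)** There is a smooth map $\psi:Y\to X$ of a closed oriented manifold of dimension $\dim X-d$, with $\Sigma\cdot\psi=1$ and $\operatorname{vol}\psi=C$.

These facts imply the theorem. Let $d_iF$ be the derivative along the factor $X_i$. Since $d\ge2$, we have $|dF|^d\ge\sum_i|d_iF|^d$, and (L) applied to slices gives the lower bound. For the upper bound, apply Proposition 1 to the product of each $\psi_i$ with the identity of the remaining factors. (If the whole product is $S^d$, there is nothing to prove.)

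Both facts are trivial for $S^d$, with $Y$ a point. We turn to the other spaces.

### 3.1. A criterion

Let $G$ be the standard compact connected transitive group of isometries. In each case the stabilizer of $\Sigma$ is transitive on $\Sigma$. So the tangent planes at $x$ of the translates $\gamma\Sigma$ through $x$ form a single $G_x$-orbit $\mathcal P_x$. Write $\mathbf E$ for the invariant average over $P\in\mathcal P_x$, and $\pi_P$ for orthogonal projection. Consider three conditions.

- **(a)** The maximum of $m(\xi)=\mathbf E|\pi_P\xi|^d$ over unit vectors is $\kappa$, and it is attained at all unit vectors in planes of $\mathcal P_x$.
- **(b)** For $P,Q\in\mathcal P_x$, the norm $|\pi_P\xi|$ is constant over unit vectors $\xi\in Q$.
- **(c)** There is a smooth map $\psi:Y\to X$, with $Y$ closed, orientable and of dimension $\dim X-d$, such that $\psi^{-1}(\gamma\Sigma)$ is a single point for almost every $\gamma$, and the normal space $N_y$ belongs to $\mathcal P_{\psi(y)}$ wherever $\psi$ is an immersion.

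**Lemma 2.** *Condition (a) implies (L). Conditions (a), (b) and (c) imply (U).*

*Proof.* Diagonalize $F^*g$ in an orthonormal basis $\xi_j$, with eigenvalues $\lambda_j\ge0$. Then $|dF|_P|^2=\sum_j\lambda_j|\pi_P\xi_j|^2$. The triangle inequality in $L^{d/2}$, together with (a), gives
$$\mathbf E\,\bigl|dF|_P\bigr|^d\le\kappa\Bigl(\sum_j\lambda_j\Bigr)^{d/2}=\kappa|dF|^d.$$
Since $G$ is connected,
$$\mathcal E_d(\Phi|_\Sigma)\le\int_GE_d(F|_{\gamma\Sigma})\,d\gamma=\frac{\operatorname{vol}\Sigma}{2\operatorname{vol}X}\int_X\mathbf E\,\bigl|dF|_P\bigr|^d\le\frac{E_d(F)}C.$$

For (U), almost every $\gamma\Sigma$ is transverse to $\psi$ by Sard's theorem. So (c) gives $\Sigma\cdot\psi=\pm1$, and we orient $Y$ to make the sign positive. Poincaré's kinematic formula [Ho] states that
$$\int_G\#\psi^{-1}(\gamma\Sigma)\,d\gamma=\frac{\operatorname{vol}\Sigma}{\operatorname{vol}X}\int_Y\mathbf E\,\bigl|\det(\pi_P|_{N_y})\bigr|\,d\mathrm{vol}_\psi(y).$$
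The left side is 1. By (b), the absolute determinant equals $|\pi_P\xi|^d$ for any unit $\xi\in N_y$, so by (a) its average is $\kappa$. Thus $\operatorname{vol}\psi=C$. ∎

### 3.2. Hermitian symmetric spaces

The isotropy representation is irreducible, so Schur's lemma gives $m(\xi)=|\xi|^2/N$. This proves (a), and hence (L).

For (U), let $Y$ be a smooth hyperplane section in the minimal projective embedding, in which $\Sigma$ is a line. Its dual class is $[\omega]/\operatorname{vol}\Sigma$, so
$$\operatorname{vol}Y=\int_Y\frac{\omega^{N-1}}{(N-1)!}=\frac{N\operatorname{vol}X}{\operatorname{vol}\Sigma}.$$

### 3.3. Quaternionic Grassmannians

Subspaces are right $\mathbb H$-subspaces, and their dimensions are taken over $\mathbb H$. Here $G=Sp(p+q)$ and $T_WX=\operatorname{Hom}_{\mathbb H}(W,W^\perp)$, with metric $\operatorname{Re}\operatorname{tr}\xi^*\xi'$. The translates of $\Sigma$ are the sets $\{W:A\subset W\subset B\}$ with $\dim A=p-1$ and $\dim B=p+1$. Their tangent planes are
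$$P_{v,w}=\{vcw^*:c\in\mathbb H\},\qquad |\pi_{P_{v,w}}\xi|=|v^*\xi w|,$$
where $v\in W^\perp$ and $w\in W$ are independent uniformly distributed unit vectors. For $\xi=v'cw'^*$ this norm is $|v^*v'|\,|c|\,|w'^*w|$, which proves (b).

Let the unit vector $\xi$ have singular values $s_j$, so that $\sum s_j^2=1$. Averaging first over $v$, and then using convexity, we get
$$m(\xi)=\mathbf E|v_1|^4\cdot\mathbf E\Bigl(\sum_js_j^2|w_j|^2\Bigr)^2\le\mathbf E|v_1|^4\cdot\mathbf E|w_1|^4,$$
with equality when $\xi$ has rank one. For a uniform unit vector $u\in\mathbb H^m$,
$$\mathbf E|u_1|^{2k}=\frac{2\cdot3\cdots(k+1)}{2m(2m+1)\cdots(2m+k-1)}. \tag{6}$$
This proves (a) with the stated $\kappa$.

For (c), fix a subspace $V$ of dimension $q$ and put
$$Y=\{(L,W):\dim L=1,\ L\subset V\cap W\},\qquad\psi(L,W)=W.$$
This is a bundle over $\mathbb{HP}^{q-1}$ with fibre $Gr_{p-1}(\mathbb H^{p+q-1})$. It is simply connected and has real dimension $4pq-4$.

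Choose unit vectors $w\in L$ and $v\perp V+W$. Differentiating the conditions $w_t\in V\cap W_t$ shows that every $\xi\in\operatorname{im}d\psi$ satisfies $\xi w\in\pi_{W^\perp}V$. Hence $v^*\xi w=0$. At immersion points the normal space is therefore $P_{v,w}$.

For generic $(A,B)$, the space $L=B\cap V$ is a line and $A\cap V=0$. The preimage of the corresponding sphere is then the single point $(L,A+L)$.

### 3.4. The groups $Sp(m)$

Here $G=Sp(m)\times Sp(m)$, and the metric is again $\operatorname{Re}\operatorname{tr}\xi^*\xi'$. The planes at the identity are
$$P_v=\{vcv^*:c\in\operatorname{Im}\mathbb H\},\qquad|\pi_{P_v}\xi|=|v^*\xi v|,$$
with $v$ uniform on the unit sphere of $\mathbb H^m$. For $\xi=v'cv'^*$ this norm is $|v^*v'|^2|c|$. This proves (b), and shows that $m(\xi)=\mathbf E|v_1|^6$ for such unit vectors $\xi$. By (6), this value is the stated $\kappa$.

To see that it is the maximum, conjugate a unit vector $\xi$ to $\operatorname{diag}(\mathbf is_1,\dots,\mathbf is_m)$ with $\sum s_l^2=1$. By homogeneity, replacing $v$ by a standard Gaussian vector multiplies $m(\xi)$ by a constant independent of $\xi$.

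Multiplying $v$ on the right by unit quaternions shows that the law of $v^*\xi v\in\operatorname{Im}\mathbb H$ is rotation invariant. Its third absolute moment is thus a fixed multiple of that of its $\mathbf i$-component. Write $v_l=z_l+\mathbf jw_l$ with $z_l,w_l\in\mathbb C$. That component is
$$\sum_ls_l(|z_l|^2-|w_l|^2)=\sum_ls_l\operatorname{Re}(a_l\bar b_l),\qquad a_l=z_l+w_l,\quad b_l=z_l-w_l.$$
The $a_l$ and $b_l$ are independent, identically distributed complex Gaussians. Conditionally on $b$, the sum is a centered Gaussian with variance proportional to $\sum s_l^2|b_l|^2$. Therefore
$$m(\xi)=\text{const}\cdot\mathbf E\Bigl(\sum_ls_l^2|b_l|^2\Bigr)^{3/2}.$$
By convexity this is largest at $s=(1,0,\dots,0)$, which proves (a).

For (c), put
$$Y=\{(L,x)\in\mathbb{HP}^{m-1}\times Sp(m):x|_L=\mathrm{id}\},\qquad\psi(L,x)=x.$$
This is an $Sp(m-1)$-bundle over $\mathbb{HP}^{m-1}$. It is simply connected and has dimension $\dim Sp(m)-3$. Let $v\in L$ be a unit vector. Differentiate $xv=v$, write $\dot x=x\xi$, and multiply on the left by $v^*=v^*x$. The result is $v^*\xi v=0$. So the normal space at immersion points is $xP_v$.

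A translate of $\Sigma$ has the form $\{x:x|_H=x_1|_H\}$, with $H$ a quaternionic hyperplane and $x_1\in Sp(m)$. For almost every $x_1$, the map $x_1-1$ is invertible. If $(L,x)$ maps into this translate, then $v^*x_1u=v^*u$ for all $v\in L$ and $u\in H$. This forces $L=((x_1-1)H)^\perp$.

Conversely, take this $L$. A vector $v\in L\cap H$ satisfies $v^*x_1v=|v|^2$, so $x_1v=v$ and $v=0$. Thus $\mathbb H^m=H\oplus L$. The linear map equal to $x_1$ on $H$ and to the identity on $L$ preserves the Hermitian product. So the preimage is exactly one point.

### 3.5. The Cayley plane

Here $G=F_4$, and $G_x=Spin(9)$ is transitive on the unit sphere of $T_xX=\mathbb O^2$. The planes in $\mathcal P_x$ are the octonionic lines $\{(u,cu):u\in\mathbb O\}$, $c\in\mathbb O$, together with $0\oplus\mathbb O$.

To check (b), we may take $P=\mathbb O\oplus0$ and use $|cu|=|c||u|$. The same normalization shows that $P^\perp\in\mathcal P_x$ for every $P\in\mathcal P_x$.

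By transitivity, $m$ is constant on unit vectors. Since $|\pi_P\xi|^2$ has the Beta$(4,4)$ distribution, its value is
$$\frac{4\cdot5\cdot6\cdot7}{8\cdot9\cdot10\cdot11}=\frac7{66}.$$
Finally, (c) holds with $Y$ a projective line, since two distinct lines meet in exactly one point. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Let $p_i:X\to\mathbb{CP}^{m_i}$ be the projections. For a generic hyperplane $H$, the set $Y_i=p_i^{-1}(H)$ is a smooth complex hypersurface dual to $c_i$. Its volume is $\int_{Y_i}\Omega=C_i$, because $\Omega$ is closed. Proposition 1 gives the upper bound.

**(3) implies (1).** For a smooth map $F$, let $\eta_F$ be the real $(1,1)$-form associated with the $J$-invariant part of $F^*g$. Computing in a unitary frame gives
$$E_2(F)=\int_X\eta_F\wedge\Omega,\qquad E_2(F|_\ell)=\int_\ell\eta_F. \tag{7}$$
Every line represents one of the classes $\alpha_i$. Pairing (3) with $c_i$ shows that the lines of class $\alpha_i$ have total measure $C_i$. Hence
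$$E_2(F)=\int_{\mathcal L}E_2(F|_\ell)\,d\mu(\ell)\ge\sum_iC_iA_i(\Phi).$$

**(1) is equivalent to (2).** We need only show that (2) forces $C_i'=C_i$. For the class of $p_i$ we have $A_j=\pi\delta_{ij}$. Every map $F:X\to\mathbb{CP}^{m_i}$ satisfies
$$F^*\omega_{FS}\wedge\Omega\le\tfrac12|dF|^2\,d\mathrm{vol},$$
with equality if $F$ is holomorphic. Since $\Omega$ is closed, the integral of the left side is a homotopy invariant; this is Lichnerowicz's argument. So $\mathcal E_2([p_i])=\pi C_i$, and $C_i'=C_i$.

**(1) implies (3).** We use a separation argument in the style of Sullivan [Su]. Let $\omega_0=\sum p_i^*\omega_{FS}$, with associated metric $g_0$.

The currents $\int[\ell]\,d\mu$ with $\mu\ge0$ form a convex cone. This cone is weakly closed, because $\mathcal L$ is compact and pairing with $\omega_0$ gives $\pi\mu(\mathcal L)$. Suppose $\Omega$ is not in the cone. The Hahn–Banach theorem gives a smooth real $(1,1)$-form $\eta$ with
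$$\int_X\eta\wedge\Omega<0,\qquad\int_\ell\eta>0\quad\text{for all }\ell\in\mathcal L. \tag{8}$$
The second inequality has been made strict by adding a small multiple of $\omega_0$.

For small $t>0$, let $g_t$ be the Hermitian metric with form $\omega_0+t\eta$. Let $\Phi_t$ be the class of the identity $(X,h)\to(X,g_t)$. We claim that $A_i(\Phi_t)\ge\pi$ for all sufficiently small $t>0$.

If not, there are $t_k\downarrow0$ and smooth spheres $f_k$ of class $\alpha_i$ with $g_{t_k}$-area less than $\pi$. Wirtinger's inequality gives
$$\pi+t_k\int f_k^*\eta\le\operatorname{area}_{g_{t_k}}(f_k)<\pi,$$
so $\int f_k^*\eta<0$. By Federer–Fleming compactness, a subsequence of the cycles $f_{k*}[S^2]$ converges to an integral cycle $S$. Its $g_0$-mass is at most $\pi=S(\omega_0)$, and $S(\eta)\le0$.

Thus $S$ is calibrated by $\omega_0$. King's theorem [Ki] says that such an integral cycle is a positive integral combination of complex curves. Since $S$ has degree one, it is a line. This contradicts (8) and proves the claim.

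Finally, by (7), (8) and $C_i\ge0$,
$$\mathcal E_2(\Phi_t)\le\int_X(\omega_0+t\eta)\wedge\Omega<\pi\sum_iC_i\le\sum_iC_iA_i(\Phi_t).$$
So (1) fails. ∎

## 5. Proof of Corollary C

### 5.1. Metrics near Fubini–Study

Represent points of $\mathbb{CP}^N$ by unit vectors, let $dw$ be the invariant probability measure, and define
$$T\rho(z)=\int_{\mathbb{CP}^N}\log|\langle z,w\rangle|^2\,\rho(w)\,dw.$$
The eigenspaces of the Laplacian, with eigenvalues $4k(k+N)$, are pairwise inequivalent irreducible $U(N+1)$-modules. So $T$ acts on the $k$th eigenspace by a scalar $\lambda_k$.

For $k\ge1$, take the eigenfunction $\rho=(w_0\bar w_1)^k$ and the point $z=[1:t:0:\dots:0]$ with $t>0$. The Fourier series of $\log|a+be^{i\theta}|^2$ gives
$$\lambda_k\frac{t^k}{(1+t^2)^k}=\frac{(-1)^{k-1}}k\int\min\bigl(t|w_1|^2,\ |w_0|^2/t\bigr)^k\,dw.$$
Divide by $t^k$ and let $t\to0$. We obtain
$$\lambda_k=\frac{(-1)^{k-1}}k\int|w_1|^{2k}\,dw=\frac{(-1)^{k-1}}{k\binom{N+k}{k}}.$$
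Thus $|\lambda_k|^{-1}=O(k^{N+1})$. On functions of mean zero, $T^{-1}$ is therefore bounded from the Sobolev space $H^{2N+2}$ to $H^{N+1}\subset C^0$.

Let $\omega$ be a Kähler form that is $C^{2N}$-close to $\omega_{FS}$. After rescaling, $\omega=\omega_{FS}+\frac i2\partial\bar\partial\phi$ with $\phi$ of mean zero. Taking the trace shows that $\phi$ is small in $H^{2N+2}$. So $\rho=1+T^{-1}\phi$ is a positive probability density, and in homogeneous coordinates
$$\omega=\frac i2\partial\bar\partial\int\log|\langle z,w\rangle|^2\rho(w)\,dw.$$

Let $H_w$ be the hyperplane orthogonal to $w$. On every projective subspace $V$ of positive dimension, the Poincaré–Lelong formula gives
$$\omega|_V=\pi\int[V\cap H_w]\,\rho(w)\,dw.$$
Applying this $N-1$ times expresses $\omega^{N-1}$ as a positive average of the intersections $H_{w_1}\cap\dots\cap H_{w_{N-1}}$. Almost all of these are lines. So condition (3) of Theorem B holds.

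### 5.2. Kähler metrics for which the formula fails

Put $Q_1=z_0^2+z_1^2+z_2^2$ and $Q_j=z_{j+1}^2$ for $2\le j\le N-1$. Their common zero set is a smooth conic $Z$. The forms
$$\omega_\varepsilon=\frac i4\partial\bar\partial\log\Bigl(\sum_j|Q_j|^2+\varepsilon|z|^4\Bigr),\qquad\varepsilon>0,$$
are Kähler and cohomologous to $\omega_{FS}$. Off $Z$ they converge locally smoothly, as $\varepsilon\to0$, to a form pulled back from $\mathbb{CP}^{N-2}$. So $\Omega_\varepsilon\to0$ there.

No line lies in $Z$. By compactness of $\mathcal L$, there are $c>0$ and a smooth function $\chi\ge0$, vanishing near $Z$, with $\int_\ell\chi\,\omega_{FS}\ge c$ for every line. Condition (3) would give
$$\int\chi\,\omega_{FS}\wedge\Omega_\varepsilon\ge c\,\mu(\mathcal L)=\frac{c\,\pi^{N-1}}{(N-1)!}.$$
The left side tends to zero, so (3) fails for small $\varepsilon$. This proves (a).

### 5.3. Homogeneous metrics

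A compact simply connected homogeneous Kähler manifold is a flag manifold $G/P$. Here $G$ is complex semisimple, and the metric is invariant under a maximal compact subgroup $U$. It is the Riemannian product of flag manifolds of the simple factors of $G$ [Bes, Chapter 8]. We discard factors that act trivially.

Let $I$ be the set of nodes defining $P$, and put $\varpi=\sum_{i\in I}\varpi_i$. The fundamental weights $\varpi_i$ give an embedding as in Theorem B. Its Segre image is the orbit of a highest weight line $o=[v]$ of weight $\varpi$.

*Necessity.* Suppose (3) holds. Then the lines through $o$ span $T_oX$. Otherwise all lines would be tangent to a proper invariant complex subbundle. A nonzero semipositive $(1,1)$-form vanishing on that subbundle would pair to zero with every line and positively with $\Omega$.

Let $\theta$ be the highest root of a simple factor. Write $T_oX$ as a sum of root spaces $\mathfrak g_{-\gamma}$; one of them is $\mathfrak g_{-\theta}$. Some line through $o$ has a tangent vector $\xi$ with nonzero $\mathfrak g_{-\theta}$-component. The point $[\xi v]$ lies on this line, and hence in $X$.

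Every root $\gamma\ne\theta$ has $\langle\gamma,\theta^\vee\rangle<2$. Applying the one-parameter subgroup $\theta^\vee$ and passing to the limit therefore gives $[e_{-\theta}v]\in X$. This point is fixed by the maximal torus, so it is a Weyl translate of $o$. Consequently $|\varpi-\theta|=|\varpi|$, that is,
$$\langle\varpi,\theta^\vee\rangle=1. \tag{9}$$

So $I$ contains exactly one node of each simple factor, and that node has coefficient one in $\theta^\vee$. The root tables leave the following possibilities:

- nodes with coefficient one in $\theta$, which give Hermitian symmetric spaces;
- $B_m/P_m$, $C_m/P_k$ with $k<m$, and $F_4/P_4$, where the coefficient in $\theta$ is two;
- $G_2/P_1$.

The spaces $B_m/P_m\cong D_{m+1}/P_{m+1}$ and $G_2/P_1\cong Q^5$ are Hermitian symmetric. Their invariant Kähler metrics are unique up to scale, so they are the symmetric ones. The spaces $C_m/P_k$ are the isotropic Grassmannians. This gives the list in (b).

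*Sufficiency.* Since $\int\eta\wedge\Omega=\int\operatorname{tr}_\omega\eta$, condition (3) passes to products by Fubini's theorem. It holds for Hermitian symmetric spaces by Theorems A and B (and trivially for $\mathbb{CP}^1$).

In the remaining cases, $T_oX=\mathfrak m_1\oplus\mathfrak m_2$, graded by the coefficient of the chosen simple root $\beta$. Each $\mathfrak m_j$ is an irreducible complex representation of the compact isotropy group [ABS]. A central circle acts on the two summands with weights 1 and 2. Hence every $U$-invariant Riemannian metric is Hermitian and makes the summands orthogonal.

The root sphere $SU(2)_\gamma\cdot o$ has degree $\langle\varpi,\gamma^\vee\rangle$. The root spheres of $\beta$ and $\theta$ are therefore lines, the second by (9). They are everywhere tangent to the invariant bundles defined by $\mathfrak m_1$ and $\mathfrak m_2$, respectively. By Schur's lemma, their $U$-averages are positive multiples of the currents
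$$\eta\longmapsto\int_X\operatorname{tr}_\omega(\eta|_{\mathfrak m_j}),\qquad j=1,2.$$
The sum of these two currents is $\Omega$. Thus, for every invariant Riemannian metric, $\Omega$ is a positive average of lines, and in particular it is closed. This proves (b). The case $C_m/P_1=\mathbb{CP}^{2m-1}$ proves (c). ∎

## 6. Proof of Theorem D

### 6.1. Non-Hermitian symmetric spaces

The Hermitian case follows from Theorem A. Suppose $X$ is not Hermitian, so that $\pi_2(X)=\mathbb Z/2$. Then $n=\dim X\ge5$, since simply connected closed manifolds of smaller dimension have torsion-free $H_2$. Let $G$ be the connected isometry group. The isotropy group $G_x$ is connected and acts irreducibly on $T_xX$.

By Sacks–Uhlenbeck [SU], $\pi_2(X)$ is generated by classes containing area-minimizing branched immersions. So $\alpha$ contains a smooth sphere $f$ of least area $a>0$.

Push the normalized area measure of $f$ to the bundle of tangent 2-planes, and average it over $G$. This gives $G_x$-invariant probability measures $\nu_x$ on the 2-planes in $T_xX$. For a positive semidefinite form $b$ on $T_xX$, put
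$$\Delta(b)=\int\Bigl(\tfrac12\operatorname{tr}(b|_P)-\sqrt{\det(b|_P)}\Bigr)\,d\nu_x(P)\ge0.$$
By Schur's lemma, the first term integrates to $\frac1n\operatorname{tr}b$. Averaging the inequality $\operatorname{area}(F\circ\gamma\circ f)\ge\mathcal E_2(\Phi\circ\alpha)$ over $\gamma\in G$ gives
$$E_2(F)\ge C\,\mathcal E_2(\Phi\circ\alpha)+\frac n2\int_X\Delta(F^*g),\qquad C=\frac{n\operatorname{vol}X}{2a}. \tag{10}$$
The identity has energy $Ca$. So $C$ is the only possible constant of proportionality.

Let $R(b)$ be the sum of all eigenvalues of $b$ except the two largest. We claim that, for some $c>0$,
$$n\Delta(b)+R(b)\ge c\operatorname{tr}b\qquad\text{for all }b\ge0. \tag{11}$$
By homogeneity and compactness, it suffices to rule out $b\neq0$ with $\Delta(b)=R(b)=0$. Such a form is $|\lambda|^2$ for a nonzero real-linear map $\lambda:T_xX\to\mathbb C$. Extend $\lambda$ and $\bar\lambda$ complex-linearly to $T_xX\otimes\mathbb C$.

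Take an orthonormal basis $e_1,e_2$ of a plane in the support of $\nu_x$, and put $e=e_1+ie_2$. Since $\Delta(b)=0$, the form $b$ is a multiple of $h$ on every $G_x$-translate of that plane. In other words,
$$\lambda(\gamma e)\,\bar\lambda(\gamma e)=0\qquad\text{for all }\gamma\in G_x.$$
Both factors are real analytic on the connected group $G_x$, so one of them vanishes identically. Hence $T_xX\otimes\mathbb C$ is reducible, and $T_xX$ has an invariant complex structure. This makes $X$ Hermitian, a contradiction. So (11) holds.

Since $n\ge5$, we can perturb $f$ to an embedded sphere $S$ of area less than $(1+c)a$. Extend $TS$ to a 2-plane field $Q$ near $S$. Choose a cutoff $0\le\chi\le1$, supported there and equal to 1 on $S$, and set
$$g=2h-\chi\,h(\pi_Q\cdot,\pi_Q\cdot).$$
Let $\Phi$ be the class of the identity $(X,h)\to(X,g)$. The two metrics agree on $TS$, so $\mathcal E_2(\Phi\circ\alpha)<(1+c)a$.

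For $F\in\Phi$, put $b=F^*h$. The quantity $|\pi_Q\,dF|^2$ is at most the sum of the two largest eigenvalues of $b$, so $\operatorname{tr}F^*g\ge\operatorname{tr}b+R(b)$. Applying (10) with target $(X,h)$, and using (11), we find
$$\frac12\int\operatorname{tr}F^*g\ \ge\ Ca+\frac12\int\bigl(n\Delta(b)+R(b)\bigr)\ \ge\ Ca+\frac c2\int\operatorname{tr}b\ \ge\ (1+c)Ca.$$
Thus $\mathcal E_2(\Phi)>C\,\mathcal E_2(\Phi\circ\alpha)$, which proves (a).

### 6.2. Real projective spaces

We first show that every smooth map $F:X^k\to\mathbb{CP}^n$, $k\ge2$, satisfies
$$E_2(F)\ge\pi\int\mathcal H^{k-2}(F^{-1}H)\,dH, \tag{12}$$
where $dH$ is the invariant probability measure on hyperplanes. The method, averaging over projections and applying the coarea formula, follows Coron and Gulliver [CG].

Let $p[z]=[z_0:z_1]$. The average of $(p\circ\gamma)^*g_{FS}$ over $\gamma\in U(n+1)$ is a constant multiple of $g_{FS}$, by transitivity on unit tangent vectors. The constant is 1, because $p$ maps almost every line biholomorphically onto $\mathbb{CP}^1$. Thus
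$$E_2(F)=\int E_2(p\circ\gamma\circ F)\,d\gamma.$$
For almost every $\gamma$, the map $u=p\circ\gamma\circ F$ is smooth off a submanifold of codimension four. Its energy density dominates its 2-dimensional Jacobian, so the coarea formula gives
$$E_2(u)\ge\int_{\mathbb{CP}^1}\mathcal H^{k-2}(u^{-1}y)\,dy.$$
For fixed $y$, the closure of $(p\circ\gamma)^{-1}y$ is a uniformly distributed hyperplane. Averaging over $\gamma$ proves (12).

Now let $\iota:\mathbb{RP}^n\to\mathbb{CP}^n$ be the inclusion, and let $F$ be homotopic to $\iota|_{\mathbb{RP}^k}$, where $2\le k\le n$. The tautological bundle pulls back to the complexified real tautological bundle, whose $w_2$ is nonzero. So for almost every $H$, the submanifold $F^{-1}H$ represents the nonzero class in $H_{k-2}(\mathbb{RP}^k;\mathbb Z/2)$.

This submanifold meets every projective plane. By Crofton's formula its volume is at least $\operatorname{vol}\mathbb{RP}^{k-2}=\sigma(k-2)/2$. Then (12) gives
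$$E_2(F)\ge\pi\,\sigma(k-2)/2. \tag{13}$$

The case $k=2$ shows that $B^\star\ge\pi$ for the class of $\iota$. On the other hand,
$$[\mathbb{RP}^2,\mathbb{CP}^n]=H^2(\mathbb{RP}^2;\mathbb Z)=\mathbb Z/2,$$
and the nontrivial class contains the collapse $\mathbb{RP}^2\to\mathbb{RP}^2/\mathbb{RP}^1\cong\mathbb{CP}^1$, which has area $\pi$. So $B^\star=\pi$. The case $k=n$ of (13) now shows that $[\iota]$ attains the upper bound in (2).

Finally, for $0<s<1$, consider the class of
$$(\mathrm{id},\iota):\mathbb{RP}^n\longrightarrow\bigl(\mathbb{RP}^n\times\mathbb{CP}^n,\ (1-s)h\oplus s\,g_{FS}\bigr).$$
The two components can be deformed independently, and their energies add. This holds both on $\mathbb{RP}^n$ and on $\mathbb{RP}^2$, where the infimal energy is $B^\star$. Hence
$$\frac{\mathcal E_2}{B^\star}=\frac{(1-s)\,n\sigma(n)/4+s\,\pi\sigma(n-2)/2}{2\pi(1-s)+\pi s}.$$
This takes every value strictly between the two constants in (2). The classes of $\mathrm{id}$ and $\iota$ give the endpoints. ∎
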